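\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\def\K{{\mathbb K}}
\def\Dy{\mathit{Dyck}}
\def\D{\mathcal{D}}
\def\ot{\otimes}
\def\bs{\mathbf{s}}
\DeclareMathOperator{\Tam}{Tam}

\begin{document}

\title{Hopf operads defined on $\nu$-Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez, Pr\'eville-Ratelle and Ronco proved that $m$-Dyck paths span a non-symmetric Hopf operad $\Dy^m$, whose generating products are sums over intervals of the $m$-Tamari lattices. We extend their theorem to all rational slopes, and more generally to every periodic boundary $\nu^n$, where $\nu$ starts with a north step and ends with an east step. The paths above these boundaries span a Hopf operad in which every non-zero composition of paths is the sum of a $\nu$-Tamari interval. They also span a free $\Dy^m$ algebra, on explicit generators, for an integer $m$ read off $\nu$. For every rational slope this $m$ is optimal. We show that, for rational slopes, generation by binary operations does not extend.
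\end{abstract}

\maketitle

\section*{Introduction}

J.-L. Loday's dendriform operad \cite{Lod} has a basis of planar binary trees. J.-L. Loday and M. Ronco showed that these trees span a Hopf algebra whose products are sums over intervals of the Tamari lattice (see \cite{LR1}, \cite{LR2}), and F. Chapoton found further links between the operad and the lattice (see \cite{Cha}, \cite{Cha2}).

The study of diagonal harmonics led to the $m$-Tamari lattices \cite{BPR}. In \cite{LPR1}, D. L\'opez, L.-F. Pr\'eville-Ratelle and M. Ronco attached to them a Hopf operad $\Dy^m$. Their main theorem says that $m$-Dyck paths, with $m+1$ products given by $m$-Tamari intervals, span the free $\Dy^m$ algebra on one generator. On the lattice side, L.-F. Pr\'eville-Ratelle and X. Viennot \cite{PRV} defined a lattice $\Tam(\nu)$ for every lattice path $\nu$, and so for every rational slope. The study of Hopf operads on these more general paths is proposed in the introduction of \cite{LPR2}.

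The purpose of this paper is to construct such operads. Let $\nu$ be a lattice path which starts with exactly $b\geq1$ north steps and ends with exactly $a\geq1$ east steps. Put $m=a+b-1$ and $T_n=\Tam(\nu^n)$. We prove the following, over any field $\K$.
\begin{enumerate}
\item The spaces $\K[T_n]$ form a non-symmetric operad $\Dy^\nu$, colored by $T_1$. Every composition of paths with matching colors is the sum of a non-empty interval (Theorem \ref{thm:operad}).
\item The space $\D_\nu=\bigoplus_{n\geq 1}\K[T_n]$ is a $\Dy^m$ algebra whose $m+1$ products are sums of non-empty intervals (Theorem \ref{thm:products}).
\item This $\Dy^m$ algebra is free, on an explicit set of paths (Theorem \ref{thm:free}).
\item The operad $\Dy^\nu$ is Hopf: it acts on augmented tensor products, and its free algebras are Hopf algebras for a coproduct given by admissible cuttings (Theorem \ref{thm:hopf}).
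\end{enumerate}
For $\nu=NE^m$ we recover the operad, the basis, the products and the coproduct of \cite{LPR1}. In that case (1) extends their interval formula from the generating products to all compositions.

For the paths from $(0,0)$ to $(pn,qn)$ above the diagonal, with $p$ and $q$ coprime, we get $m=\lceil\max(p/q,q/p)\rceil$, and no larger value is possible. One might also hope for a binary quadratic presentation at every slope. This fails. Our operad is generated in arities at most two only when $p=1$ or $q=1$. Moreover, with finitely many possible exceptions $(p,q)$, the same restriction applies to every colored operad whose compositions are supported on the natural Tamari intervals (Theorem \ref{thm:nogo}). We do not give generators and relations for the operad $\Dy^\nu$ in general, and we do not know whether $m$ is optimal when $a,b\geq2$, a case which does not occur for rational slopes.

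Let us mention some related work. J.-C. Novelli and J.-Y. Thibon \cite{NT} and J.-C. Novelli \cite{Nov} defined other Hopf algebras and operads of Fuss--Catalan dimensions, and M. Livernet and M. Ronco \cite{LiR} have announced results on prime $m$-Dyck paths. All of these concern integer slopes. N. Bergeron, C. Ceballos and V. Pilaud \cite{BCP} obtained from pipe dreams a Hopf algebra on $\nu$-trees, in which the boundary ranges over all Dyck paths.

Three known ideas are used below. We encode paths by a variant of the bracket vectors of \cite{BFP} and \cite{CPS}. We read these codes off sequences of numbers, as is done for binary trees in \cite{HNT}. We compose functions of such sequences by the rule used for moulds in \cite{Cha}, with the sum of variables replaced by a new associative product adapted to $\nu$.

\medskip
{\it Contents}

Section 1 describes the lattices and proves a gluing lemma. The operad is constructed in Section 2, and the products $*_0,\dots,*_m$ in Section 3. Freeness is proved in Section 4, and Section 5 treats the coproduct. Section 6 contains the optimality results for rational slopes.

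\section*{Preliminaries}

We write $\K[X]$ for the vector space with basis $X$, $V^+=\K\oplus V$, and $[n]=\{1,\dots,n\}$. Operads are non-symmetric and unital, with no operations of arity zero. Their component of arity one may have dimension greater than one.

A {\it $\Dy^m$ algebra} is a vector space with products $*_0,\dots,*_m$ such that
\[
x*_i(y*_jz)=(x*_iy)*_jz\quad(i<j),\qquad
\sum_{j\leq i}x*_i(y*_jz)=\sum_{k\geq i}(x*_ky)*_iz .
\]
We use two results from \cite[Section 5]{LPR1}, which also appear in \cite[Sections 1 and 2]{LPR2}.
\begin{itemize}
\item[(A)] The Hilbert series of $\Dy^m$ is the solution without constant term of $F=z(1+F)^{m+1}$, which counts $m$-Dyck paths. Hence the free $\Dy^m$ algebra on a positively graded set with series $g(z)$ has Hilbert series given by $F=g(1+F)^{m+1}$.
\item[(B)] Divide the products of a free $\Dy^m$ algebra into $k+1$ non-empty groups of consecutive ones. The sums of the groups make it a free $\Dy^k$ algebra.
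\end{itemize}

\section{$\nu$-Dyck paths}

A {\it boundary} is a word in the letters $N$ and $E$ which starts with $N$ and ends with $E$. We read it as a path of north and east steps, and we identify its letters with their positions $1,2,\dots$. A {\it peak} is a factor $NE$.

\begin{definition}[\cite{PRV}]
Let $w$ be a boundary. The elements of $\Tam(w)$ are the paths weakly above $w$ with the same endpoints. A covering relation is obtained from a point preceded by an east step and followed by a north step. It exchanges this east step with the subpath running from that point to the next point at the same horizontal distance from $w$. The horizontal distance is the number of east steps that can be taken without crossing $w$.
\end{definition}

\begin{notation}
Given $P\in\Tam(w)$, read $w$ from left to right with a stack. Push each $E$. At the $i^{\rm th}$ letter $N$, pop as many letters as $P$ has east steps immediately before its $i^{\rm th}$ north step. For an $E$ at position $x$, let $P(x)$ be the position of the $N$ at which it is popped, or $\infty$ if there is none. This identifies $\Tam(w)$ with the set of maps $P$ from the $E$'s to the $N$'s and $\infty$ such that $P(x)>x$ and, for any two $E$'s,
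\begin{equation}\label{eq:nest}
x<y<P(x)\ \Longrightarrow\ P(y)\leq P(x).
\end{equation}
The {\it restriction} of $P$ to a factor of $w$ is obtained by keeping the $E$'s of the factor and replacing the values beyond it by $\infty$.
\end{notation}

\begin{lemma}\label{lem:order}
We have $P\leq Q$ in $\Tam(w)$ if, and only if, $P(x)\leq Q(x)$ for all $x$.
\end{lemma}

\begin{proof}
The horizontal distance is the size of the stack. So a covering relation chooses a finite value $y$ of $P$, takes the least $x$ with $P(x)=y$, and raises $P(x)$ to $y'$. Here $y'>y$ is the first $N$, or $\infty$, such that $P(z)\leq y'$ for all $E$'s with $y<z<y'$. This proves one implication.

Conversely, suppose that $P\neq Q$ and $P\leq Q$ pointwise. Take the least $x$ with $y:=P(x)<Q(x)$. If $x_0<x$ and $P(x_0)=y$, then $Q(x_0)=y$, which contradicts \eqref{eq:nest} for $Q$. So the covering relation at $y$ raises $P(x)$. For an $E$ with $y<z<Q(x)$ we have $P(z)\leq Q(z)\leq Q(x)$, hence $y'\leq Q(x)$. The new path is still pointwise below $Q$, and we iterate.
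\end{proof}

\begin{definition}
In a path $P$, an $E$ at position $x$ {\it covers} the letters $y$ with $x<y<P(x)$. An $E$ is {\it open} if it is sent to $\infty$. An $N$ is {\it open} if nothing covers it.
\end{definition}

The first and last letters of $w$ are open, and all open $N$'s precede all open $E$'s. Let $y$ be the last open $N$. Then $y+1$ is an $E$, since an $N$ there would be open. This $E$ is open, since otherwise $P(y+1)$ would be an open $N$. We call the peak $\{y,y+1\}$ the {\it root} of $P$.

\begin{definition}
A {\it height function} on $w$ is a real sequence $s$, indexed by the letters, such that $s_k\leq s_{k+1}$ if $k$ is an $N$, and $s_k\geq s_{k+1}$ if $k+1$ is an $E$. We put $|s|=\max_k s_k$. For an $E$ at position $x$, let $\pi(s)(x)$ be the least $y>x$ with $s_y>s_x$, or $\infty$ if there is none.
\end{definition}

Such a $y$ is an $N$, because $s_{y-1}<s_y$, and \eqref{eq:nest} clearly holds. So $\pi(s)\in\Tam(w)$. The map $\pi$ commutes with restrictions.

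\begin{lemma}\label{lem:heights}
The map $\pi$ is onto $\Tam(w)$. In $\pi(s)$, an $E$ is open if, and only if, no later letter is higher. An $N$ is open if, and only if, it is strictly higher than all earlier $E$'s.
\end{lemma}

\begin{proof}
Given $P$, read $\infty$ as the length of $w$ plus one. Put $s_x=P(x)$ on the $E$'s. On an $N$, put $s_y=y+1$ if the next letter is an $N$, and $s_y=s_{y+1}$ otherwise. Then $s_k>k$ for all $k$, and \eqref{eq:nest} gives $s_k\leq P(x)$ for $x<k<P(x)$. So $s$ is a height function and $\pi(s)=P$.

The assertion on $E$'s is the definition, and an $N$ which is higher than all earlier $E$'s is not covered. Conversely, let $y$ be an open $N$, and suppose there is a last $E$, say $x<y$, with $s_x\geq s_y$. Then $z=\pi(s)(x)\leq y$ and $s_z>s_y$. Heights weakly increase from $z$ up to the next $E$. That $E$ therefore precedes $y$ and is higher than $y$, a contradiction.
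\end{proof}

In particular, no letter before an open $N$ is higher than it. Heights weakly increase along the open $N$'s and weakly decrease along the open $E$'s, and the root is the first peak of maximal height.

\begin{notation}
Let $w=w_1\cdots w_n$ be a product of boundaries, and let $Q_i\in\Tam(w_i)$. Choose a set $K_i$ of open letters of $Q_i$ containing its root. Let $K=\bigcup K_i$, and let $w_K$ be the subword on $K$. If $Z\in\Tam(w)$ has restrictions $Q_1,\dots,Q_n$ and $x\in K$ is an $E$, we denote by $Z_K(x)$ the least element of $K\cup\{\infty\}$ which is at least $Z(x)$.
\end{notation}

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item If $Z=\pi(s)$, then $s|_K$ is a height function on $w_K$, and $Z_K=\pi(s|_K)$.
\item For each $R\in\Tam(w_K)$, the paths $Z$ with restrictions $Q_1,\dots,Q_n$ and $Z_K=R$ form a non-empty interval of $\Tam(w)$. It has one element if every $K_i$ contains all the open letters of $Q_i$.
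\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from the remarks after Lemma \ref{lem:heights}. If $x\in K_i$ and $Z(x)$ is finite, then $Z(x)$ is an open $N$ of some later $Q_j$, by \eqref{eq:nest}. As $K_j$ contains the root, $Z_K(x)$ is also an open $N$ of $Q_j$, and it is at least as high as $Z(x)$. So it is the first letter of $K$ after $x$ which is higher than $x$.

(2) The set in question is defined by asking each $Z(x)$ to lie in a prescribed interval of values. By Lemma \ref{lem:order} it is convex. It is closed under pointwise minimum, which preserves \eqref{eq:nest}. It remains to exhibit a greatest element.

If $x$ is an open $E$ of $Q_i$, let $x^-$ be the last element of $K_i$ with $x^-\leq x$, which is an $E$, and put $\bar Z(x)=R(x^-)$. On the other $E$'s of $w_i$ put $\bar Z(x)=Q_i(x)$. To check \eqref{eq:nest}, let $x<y<\bar Z(x)$.
\begin{itemize}
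\item If $x$ is not open in its factor, use \eqref{eq:nest} for that factor.
\item If $x$ is open in its factor and $y$ is not, then $\bar Z(x)$ is $\infty$ or an open $N$ of some factor, so $y$ does not cover it.
\item If both are open in their factors, then $x^-\leq y^-<R(x^-)$, so $R(y^-)\leq R(x^-)$.
\end{itemize}
Thus $\bar Z$ is a path. It has restrictions $Q_1,\dots,Q_n$, and $\bar Z_K=R$. Any $Z$ in the set satisfies $Z(x)\leq Z(x^-)\leq R(x^-)$ on the open $E$'s of the factors, so $Z\leq\bar Z$. If $K$ contains all open letters, then $Z(x)=Z_K(x)$ on these $E$'s, and $Z=\bar Z$.
\end{proof}

\begin{remark}\label{rem:two}
For two factors, the paths with restrictions $P$ and $Q$ correspond to the weakly decreasing maps from the open $E$'s of $P$ to the open $N$'s of $Q$ and $\infty$. If there are $h$ such $E$'s and $k$ such $N$'s, there are $\binom{h+k}{h}$ paths.
\end{remark}

\section{Operations on $\nu$-Dyck paths}

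\begin{notation}
From now on $\nu$ is a boundary of length $L$, with $b$ initial $N$'s and $a$ final $E$'s. The elements of $T_n=\Tam(\nu^n)$ are the {\it $\nu$-Dyck paths of size $n$}. The $n$ copies of $\nu$ are the {\it blocks}, and the {\it type} of a letter is its position in its block.

Let $e=b+1$ be the first $E$ of $\nu$, and $f=L-a$ its last $N$. The first peak is $\{e-1,e\}$ and the last one is $\{f,f+1\}$. The {\it head} consists of the positions before the first peak, and the {\it tail} of those after the last peak. Let $S$ be the set of height functions on $\nu$. Then $S^n$ is the set of height functions on $\nu^n$.
\end{notation}

\begin{definition}\label{def:prod}
Let $\bs=(s^1,\dots,s^n)\in S^n$, and let $j$ be the least index with $|s^j|$ maximal. The {\it product} $u=\prod\bs=s^1\cdots s^n$ is given by
\[
u_k=\begin{cases}
\max\{s^i_k : s^i_k>|s^l|\text{ for all }l<i\},&k\text{ in the head},\\
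\max(s^j_k,|s^1|,\dots,|s^{j-1}|),&k\text{ in the first peak},\\
\max(s^j_k,|s^{j+1}|,\dots,|s^n|),&k\text{ in the last peak},\\
\max\{s^i_k : s^i_k\geq|s^l|\text{ for all }l>i\},&k\text{ in the tail},\\
s^j_k,&\text{otherwise}.
\end{cases}
\]
If $\nu$ has only one peak, the second and third lines both give $|s^j|$.
\end{definition}

The root of $\pi(\bs)$ lies in block $j$. By Lemma \ref{lem:heights}, for $k$ in the head, $u_k$ is the height of the last open letter of type $k$ in $\pi(\bs)$. For $k$ in the tail, it is the height of the first one.

\begin{lemma}\label{lem:assoc}
The product $u$ belongs to $S$, and $|u|=|s^j|$. It is unchanged when a group of consecutive factors is replaced by its product.
\end{lemma}

\begin{proof}
Let $k$ be in the tail, and suppose that the first open letter of type $k$ lies in block $i$. Then $i\geq j$ and the preceding letter is open too, so $u_{k-1}\geq s^i_{k-1}\geq u_k$. In the same way $u_k\leq u_{k+1}$ for $k$ in the head. The other inequalities hold in $s^j$, and raising a peak preserves them. So $u\in S$, and $|u|=|s^j|$ is clear.

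Let $t$ be the product of a group of factors, and let $k$ be in the tail. The group contributes to the set defining $u_k$ exactly when $t_k\geq|s^l|$ for all $l$ after the group, and then its largest contribution is $t_k$. The other contributions depend on the group only through $|t|$. So $u_k$ is unchanged, and the head is treated likewise. The remaining coordinates depend only on $s^j$ and on the largest heights before and after block $j$. For them the claim is the associativity of $\max$.
\end{proof}

The next lemma says that the product is determined by the path, as far as other blocks can detect it.

\begin{lemma}\label{lem:contract}
To each $Q\in T_n$ one can attach a path $\kappa(Q)\in T_1$, and a set $K(Q)$ of open letters of $Q$ containing its root, with the following property. If $\pi(\bs)=Q$ and $u=\prod\bs$, then $\pi(u)=\kappa(Q)$. Moreover the open letters of $\pi(u)$ and the letters of $K(Q)$, read from left to right, form the same word with the same heights.
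\end{lemma}

\begin{proof}
Identify the positions of $\nu$ with those of the block $j$ containing the root of $Q$. The letters $k<e$ and $k>f$ are open in $\pi(u)$. We match them with open letters $\phi(k)$ of $Q$, as follows.
\begin{itemize}
\item For $k$ in the head (the tail), $\phi(k)$ is the last (the first) open letter of type $k$.
\item $\phi(e-1)$ is the last open $N$ at or before $e-1$.
\item $\phi(f+1)$ is the first open $E$ at or after $f+1$.
\end{itemize}
The letter $\phi(e-1)$ belongs to the root of the restriction of $Q$ to the prefix ending at $e$. The letter $\phi(f+1)$ belongs to the root of its restriction to the suffix starting at $f$. Roots have maximal height, so $\phi(k)$ has height $u_k$ in all cases. The successor of an open letter of head type is open, and so is the predecessor of an open letter of tail type. Hence
\[
\phi(1)<\dots<\phi(e-1)\leq e-1,\qquad f+1\leq\phi(f+1)<\dots<\phi(L).
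\]
Let $K(Q)$ consist of the letters $\phi(k)$ and of the open letters $k$ of $Q$ with $e\leq k\leq f$. It contains the root. If $\nu$ has one peak, then $T_1$ has one element and we are done.

Otherwise $e<f$. We claim that a letter $e\leq k\leq f$ is open in $\pi(u)$ if, and only if, it is open in $Q$, and that then $u_k=s^j_k$.
\begin{itemize}
\item For $e<k<f$ we have $u_k=s^j_k$. The largest height after $k$, and the largest height of an $E$ before $k$, are the same in $u$ and in $\bs$. Lemma \ref{lem:heights} applies.
\item For $k=e$, both conditions say that $s^j_e=|s^j|$, since $|s^i|<|s^j|$ for $i<j$.
\item For $k=f$, let $M$ be the largest height of an $E$ before $f$, which is the same in $u$ and in $\bs$. If $s^j_f>M$, then $u_f=|s^j|=s^j_f$. Otherwise $M=|s^j|\geq u_f$.
\end{itemize}
This proves the assertion on $K(Q)$, and shows that $Q$ determines the open letters of $\pi(u)$. Let $x$ be an $E$ which is not open in $\pi(u)$. If $x=e$, then $\pi(u)(x)$ is the first open $N$ after $e$. If $e<x<f$, then $\pi(u)(x)=\min(Q(x),f)$. So $Q$ determines $\pi(u)$.
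\end{proof}

By Lemma \ref{lem:assoc}, the spaces of all functions $S^n\to\K$ form an operad for
\[
\varphi(\psi_1,\dots,\psi_n)(\bs_1,\dots,\bs_n)
=\varphi\Bigl(\prod\bs_1,\dots,\prod\bs_n\Bigr)\,\psi_1(\bs_1)\cdots\psi_n(\bs_n).
\]
Its unit is the constant function $1$ on $S$. We identify $P\in T_n$ with the indicator function of $\pi^{-1}(P)$. As $\pi$ is onto, this embeds $\Dy^\nu(n):=\K[T_n]$ in the space of functions on $S^n$.

\begin{theorem}\label{thm:operad}
The spaces $\Dy^\nu(n)$ form an operad. Let $P\in T_n$ and let $Q_1,\dots,Q_n$ be $\nu$-Dyck paths. If the restriction of $P$ to its $i^{\rm th}$ block is $\kappa(Q_i)$ for all $i$, then $P(Q_1,\dots,Q_n)$ is the sum of the elements of a non-empty Tamari interval. Otherwise it is zero.
\end{theorem}

\begin{proof}
The unit is the sum of the elements of $T_1$. The composition is the indicator function of the set of $\bs=(\bs_1,\dots,\bs_n)$ such that $\pi(\bs_i)=Q_i$ for all $i$ and $\pi(\mathbf u)=P$, where $\mathbf u=(\prod\bs_1,\dots,\prod\bs_n)$. By Lemma \ref{lem:contract} this set is empty unless $P$ has restrictions $\kappa(Q_i)$. Assume that it does, and that $\pi(\bs_i)=Q_i$ for all $i$.

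Let $O$ be the union of the sets of open letters of the $\kappa(Q_i)$, and let $K=\bigcup K(Q_i)$. They carry the same word, and $\mathbf u|_O=\bs|_K$. By Lemma \ref{lem:glue},
\[
\pi(\mathbf u)=P\iff\pi(\mathbf u|_O)=P_O\iff\pi(\bs)_K=P_O .
\]
So the composition is the sum of the paths $Z$ with restrictions $Q_1,\dots,Q_n$ and $Z_K=P_O$. They form a non-empty interval, by the same lemma.
\end{proof}

The elements of $T_1$ are orthogonal idempotents, which play the role of colors. The space $\D_\nu=\bigoplus_{n\geq1}\K[T_n]$ is the free $\Dy^\nu$ algebra on one generator.

\section{Products on $\nu$-Dyck paths}

The constant function $1$ on $S^2$ is an associative operation $*$ of $\Dy^\nu$. The product $P*Q$ is the sum of the paths described in Remark \ref{rem:two}. We split it into $m+1$ parts, where $m=a+b-1$.

\begin{definition}
For $s,t\in S$ and $1\leq i\leq m$, let $C_i(s,t)$ be the condition
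\[
|s|\geq t_i\quad(i<b),\qquad |s|\geq|t|\quad(i=b),\qquad s_{L-m+i}\geq|t|\quad(i>b).
\]
Each condition implies the preceding one. Let $c(s,t)$ be the number of those which hold. For $0\leq i\leq m$, let $*_i$ be the indicator function of $c(s,t)=i$.
\end{definition}

\begin{notation}
For a path $P$ we define open letters $\lambda_0(P)<\dots<\lambda_m(P)$. The letters $\lambda_{b-1}$ and $\lambda_b$ form the root. For $i<b-1$, $\lambda_i$ is the last open letter of type $i+1$. For $i>b$, it is the first open letter of type $L-m+i$.

Let $P\times_iQ$ be the path with restrictions $P$ and $Q$ defined as follows.
\begin{itemize}
\item For $i<b$, all the open $E$'s of $P$ are sent to $\lambda_i(Q)$.
\item For $i\geq b$, the open $E$'s of $P$ after $\lambda_i(P)$ are sent to the first letter of $Q$, and the others stay open.
\end{itemize}
\end{notation}

\begin{theorem}\label{thm:products}
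The operations $*_0,\dots,*_m$ belong to $\Dy^\nu(2)$, have sum $*$, and define a morphism of operads $\Dy^m\to\Dy^\nu$. For any paths $P$ and $Q$, the product $P*_iQ$ is the sum of an interval. The path $P\times_iQ$ is its greatest element for $i<b$, and its least element for $i\geq b$.
\end{theorem}

\begin{proof}
Let $Z=\pi(\bs,\mathbf t)$ have restrictions $P$ and $Q$. The condition $C_i(\prod\bs,\prod\mathbf t)$ compares the heights of $\lambda_b(P)$ and $\lambda_{i-1}(Q)$ if $i\leq b$, and those of $\lambda_i(P)$ and of the root of $Q$ if $i\geq b$. So it is equivalent to
\begin{equation}\label{eq:cond}
Z(\lambda_b(P))>\lambda_{i-1}(Q)\quad(i\leq b),\qquad Z(\lambda_i(P))=\infty\quad(i\geq b).
\end{equation}
In particular $*_i\in\Dy^\nu(2)$. The maps of Remark \ref{rem:two} are closed under pointwise minimum and maximum, and each condition \eqref{eq:cond} is an inequality on one value. So the terms of $P*_iQ$ form a convex sublattice. By \eqref{eq:cond}, it contains $P\times_iQ$ as the stated extreme element.

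To obtain the relations, we show that for $r,s,t\in S$
\begin{equation}\label{eq:minmax}
c(r,st)=\min\bigl(c(r,s),c(rs,t)\bigr),\qquad c(rs,t)=\max\bigl(c(r,st),c(s,t)\bigr).
\end{equation}
It suffices to check this for each $C_i$, reading $\min$ as ``and'' and $\max$ as ``or''.

Let $i\geq b$. Write $C_i(r,s)$ as $h(r)\geq|s|$, where $h(r)$ is $|r|$ or a tail coordinate of $r$. If $C_i(r,s)$ holds, then $h(rs)=h(r)$. So $C_i(r,st)$ and $C_i(rs,t)$ both say that $h(r)\geq|t|$, and both follow from $C_i(s,t)$. If $C_i(r,s)$ fails, then $h(rs)=h(s)$. So $C_i(r,st)$ fails, and $C_i(rs,t)$ is equivalent to $C_i(s,t)$.

Let $i<b$. If $C_i(s,t)$ fails, then $(st)_i=t_i>|s|$. So $C_i(r,st)$ and $C_i(rs,t)$ both say that $|r|\geq t_i$, and both imply $C_i(r,s)$. If $C_i(s,t)$ holds, then $(st)_i=s_i$. So $C_i(rs,t)$ holds, and $C_i(r,st)$ is equivalent to $C_i(r,s)$.

This proves \eqref{eq:minmax}. It follows that, for $i<j$, both sides of the first relation of $\Dy^m$ are the indicator function of $c(r,st)=i$, $c(rs,t)=j$. Both sides of the second relation are the indicator function of $c(r,st)=c(rs,t)=i$.
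\end{proof}

\begin{example}\label{ex:32}
Let $\nu=NENEE$, so that $m=2$. Then $T_1=\{A,B\}$, with $A(2)=3$ and $B(2)=\infty$. The products $A*A$, $A*B$, $B*A$ and $B*B$ have $6$, $3$, $10$ and $4$ terms. Writing a term $Z$ of $B*B$ as $(Z(2),Z(4),Z(5))$, we get
\[
B*_0B=(6,6,6),\quad B*_1B=(\infty,6,6)+(\infty,\infty,6),\quad B*_2B=(\infty,\infty,\infty).
\]
\end{example}

\begin{remark}
Let $\nu=NE^m$. The $E$'s of the $k^{\rm th}$ block correspond to the down steps of color $k$ in the standard coloring of \cite{LPR1}, and the open $E$'s to the steps of the last descent. So $P*_iQ$ collects the terms of $P*Q$ in whose last descent the largest multiplicity of a color of $P$ is $i$. This is the product defined in \cite[Section 3]{LPR1}.
\end{remark}

\section{Free $\Dy^m$ algebras}

As in \cite{LPR1}, we prove generation by a triangularity argument and then compare dimensions.

\begin{definition}
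A {\it junction} of $Z\in T_n$ is the first letter $x$ of a block other than the first. It has {\it index} $i<b$ if $Z(x-1)=\lambda_i(Z)$. It has index $i\geq b$ if $\lambda_i(Z)$ is the last letter covering $x$. A path is {\it irreducible} if none of its junctions has an index.
\end{definition}

\begin{lemma}\label{lem:junction}
Let $x$ be a junction of $Z$. Let $P$ and $Q$ be the restrictions of $Z$ to the letters before $x$ and to the remaining letters. Then $x$ has index $i$ if, and only if, $Z=P\times_iQ$. In that case:
\begin{enumerate}
\item If $i\geq b$ and $k\leq i$, the junctions of index $k$ of $Z$ before $x$ are those of $P$. For $k<i$ there are no others.
\item If $i<b$ and $k\geq i$, the junctions of index $k$ of $Z$ after $x$ are those of $Q$. For $k>i$ there are no others.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\geq b$ and $Z=P\times_iQ$. The open letters of $Z$ are those of $P$ up to $\lambda_i(P)$, and the open $E$'s of $Q$. So $\lambda_k(Z)=\lambda_k(P)$ for $k\leq i$. Hence $x$ has index $i$, and a junction before $x$ has index $k\leq i$ in $Z$ exactly when it does in $P$. The junctions from $x$ on are covered by $\lambda_i(Z)$, so they have no index $k<i$.

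Conversely, suppose that $x$ has index $i\geq b$. The open $E$'s of $P$ after $\lambda_i(Z)$ do not cover $x$, so they are sent to $x$. Those before $\lambda_i(Z)$ are open in $Z$, by \eqref{eq:nest}. Thus $P$ and $Z$ have the same open letters up to $\lambda_i(Z)$. So $\lambda_i(P)=\lambda_i(Z)$ and $Z=P\times_iQ$.

Now let $i<b$ and $Z=P\times_iQ$. The open letters of $Z$ are the open $N$'s of $P$, and the open letters of $Q$ from $\lambda_i(Q)$ on. So $\lambda_k(Z)=\lambda_k(Q)$ for $k\geq i$. Hence $x$ has index $i$, and a junction after $x$ has index $k\geq i$ in $Z$ exactly when it does in $Q$. A junction $y\leq x$ satisfies $y\leq Z(y-1)\leq\lambda_i(Z)$, so it has no index $k>i$.

Conversely, suppose that $Z(x-1)=\lambda_i(Z)$. An open $E$ of $P$ is sent to $\lambda_i(Z)$ or beyond, by \eqref{eq:nest}. It is not sent beyond, since $\lambda_i(Z)$ is open. Thus $Q$ and $Z$ have the same open letters from $\lambda_i(Z)$ on. So $\lambda_i(Q)=\lambda_i(Z)$ and $Z=P\times_iQ$.
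\end{proof}

\begin{proposition}\label{prop:gen}
The irreducible paths generate $\D_\nu$ as a $\Dy^m$ algebra.
\end{proposition}

\begin{proof}
For $Z\in T_n$, read $\infty$ as $nL+1$ and put
\[
\Phi(Z)=\sum_{x\geq\lambda_b(Z)}Z(x)-\sum_{x<\lambda_b(Z)}Z(x),
\]
where $x$ runs over the $E$'s. The terms of $P*_iQ$ differ only on the open $E$'s of $P$. If $i\geq b$, they all have the root of $P$, so these $E$'s appear in the first sum. If $i<b$, they all have the root of $Q$, so these $E$'s appear in the second sum. By Theorem \ref{thm:products}, in both cases $\Phi$ is strictly smaller on $P\times_iQ$ than on the other terms.

By Lemma \ref{lem:junction}, a path which is not irreducible has the form $P\times_iQ$. So it equals $P*_iQ$ minus a sum of paths with larger $\Phi$. We conclude by induction on the size and decreasing induction on $\Phi$.
\end{proof}

\begin{theorem}\label{thm:free}
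The algebra $(\D_\nu,*_0,\dots,*_m)$ is the free $\Dy^m$ algebra on the set of irreducible paths. If $d(z)=\sum_{n\geq1}|T_n|z^n$, the generating series of this set is $g=d/(1+d)^{m+1}$.
\end{theorem}

\begin{proof}
Let $G$ be irreducible, and let each of $Q_0,\dots,Q_m$ be a path or empty. Starting from $X=G$, perform the steps
\[
X\mapsto X\times_iQ_i\quad(i=m,m-1,\dots,b),
\]
and then the steps
\[
X\mapsto Q_i\times_iX\quad(i=0,1,\dots,b-1).
\]
A step with $Q_i$ empty does nothing.

By Lemma \ref{lem:junction}, no step creates a junction whose index belongs to a later step. So $X$ has no junction of index $i$ just before step $i$. By the same lemma, step $i$ can be undone. Indeed, $Q_i$ is empty exactly when the result has no junction of index $i$. Otherwise $X$ and $Q_i$ meet at the first junction of index $i$ if $i\geq b$, and at the last one if $i<b$. Hence the final path determines $(G,Q_0,\dots,Q_m)$. If $g$ denotes the series of irreducible paths, this gives $d\geq g(1+d)^{m+1}$, coefficient by coefficient.

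By (A), the Hilbert series of the free $\Dy^m$ algebra on the irreducible paths satisfies $F=g(1+F)^{m+1}$. Induction on the degree gives $d\geq F$. By Proposition \ref{prop:gen} this free algebra maps onto $\D_\nu$. So the map is an isomorphism, and $d=F$.
\end{proof}

\begin{corollary}\label{cor:iso}
The morphism $\Dy^m\to\Dy^\nu$ is injective. It is an isomorphism for $\nu=NE^m$ and for $\nu=N^mE$.
\end{corollary}

\begin{proof}
The unit of $\Dy^\nu$ is a non-zero sum of free generators, so it generates a free $\Dy^m$ algebra. In the two special cases $|T_n|$ is the number of $m$-Dyck paths of size $n$, which is the dimension of $\Dy^m(n)$.
\end{proof}

In Example \ref{ex:32} we have $d=2z+23z^2+377z^3+7229z^4+\cdots$, and therefore $g=2z+11z^2+149z^3+2614z^4+\cdots$.

\section{A diagonal on $\nu$-Dyck paths}

For a non-empty set $I\subseteq[n]$, let $J_1<\dots<J_r$ be the maximal intervals of its complement.

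\begin{definition}
The set $I$ is {\it admissible} for $Z\in T_n$ if no $E$ in a block of $I$ is sent to a block outside $I$, and no $E$ in the blocks of $J_k$ covers the first letter after these blocks, for any $k$. The restrictions $Z^k$ of $Z$ to the blocks of $J_k$ then form an {\it admissible cutting} of $Z$. Deleting these blocks leaves a path $Z^I\in T_{|I|}$.
\end{definition}

These data determine $Z$, because the open $E$'s of $Z^k$ are sent to the first letter after $J_k$, or to $\infty$ if there is none.

Call $\bs\in S^n$ {\it $I$-separated} if all heights in the blocks outside $I$ are smaller than all heights in the blocks of $I$. In that case $I$ is admissible for $\pi(\bs)$, and Definition \ref{def:prod} gives
\begin{equation}\label{eq:absorb}
\textstyle\prod\bs=\prod\bs_I .
\end{equation}
On $I$-separated tuples, the function $Z$ equals $Z^1(\bs_{J_1})\cdots Z^r(\bs_{J_r})Z^I(\bs_I)$ if $I$ is admissible for $Z$, and vanishes otherwise. So for each $\varphi\in\Dy^\nu(n)$ there is a tensor $\sum\varphi^1\ot\dots\ot\varphi^r\ot\varphi^I$ of operations such that
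\begin{equation}\label{eq:sep}
\varphi(\bs)=\sum\varphi^1(\bs_{J_1})\cdots\varphi^r(\bs_{J_r})\,\varphi^I(\bs_I)
\end{equation}
on $I$-separated tuples. It is unique, since adding a large constant to $\bs_I$ makes any tuple separated and does not change $\pi(\bs_I)$.

The following definition extends the action on tensor products used in \cite{Lod2} and \cite[Section 6]{LPR1}.

\begin{definition}\label{def:tensor}
For two $\Dy^\nu$ algebras $A$ and $B$, put $A\boxtimes B=(A\ot1)\oplus(A^+\ot B)$, where $1$ is a unit for $*$. Take elements $x_i\ot y_i$ of the two summands, for $i\in[n]$, and let $I=\{i:y_i\in B\}$. If $I$ is empty, define $\varphi(x_1\ot1,\dots,x_n\ot1)=\varphi(x_1,\dots,x_n)\ot1$. Otherwise define
\[
\varphi(x_1\ot y_1,\dots,x_n\ot y_n)=\sum\Pi\ot\varphi^I(y_I),
\]
where $\Pi$ is the $*$-product, from left to right, of the elements $\varphi^k(x_{J_k})$ and of the $x_i$ with $i\in I$.
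\end{definition}

\begin{theorem}\label{thm:hopf}
These operations make $A\boxtimes B$ a $\Dy^\nu$ algebra. Let $A$ be the free $\Dy^\nu$ algebra on a vector space $V$, and let $\Delta:A\to A\boxtimes A$ be the morphism with $\Delta(v)=v\ot1+1\ot v$ for $v\in V$. Then $(A^+,*,\Delta)$, with $\Delta(1)=1\ot1$, is a Hopf algebra. On $\D_\nu$ we have
\[
\Delta(Z)=Z\ot1+\sum_{I\ \mathrm{admissible}}Z^1*\dots*Z^r\ot Z^I .
\]
\end{theorem}

\begin{proof}
The unit acts as the identity. We compare the action of a partial composition $\varphi\circ_i\psi$ with the successive actions of $\psi$ and $\varphi$. The case where $I$ is empty is clear. Otherwise, let $H$ be the interval of inputs of $\psi$, and let $I'$ be the image of $I$ when $H$ is collapsed to a point. We evaluate $\varphi\circ_i\psi$ on an $I$-separated tuple.

Suppose that $H\cap I=\emptyset$. The heights of $\prod\bs_H$ are among those of $\bs_H$, so the collapsed tuple is $I'$-separated. Thus the tensor of $\varphi\circ_i\psi$ is that of $\varphi$, with $\psi$ composed into one factor $\varphi^k$. The two actions agree because $A$ is an algebra.

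Suppose that $H\cap I\neq\emptyset$. By \eqref{eq:absorb} and \eqref{eq:sep}, the last factor in the tensor of $\varphi\circ_i\psi$ is the composition of $\varphi^{I'}$ with $\psi^{H\cap I}$. The other factors are the $\varphi^k$ and the $\psi^l$, except on an interval of the complement of $I$ which straddles an end of $H$. Such an interval carries the product of a function $\varphi^k$ and a function $\psi^l$ in consecutive groups of variables. This is their $*$-product, because $*$ is the constant function $1$. The two actions agree because $*$ is associative and $B$ is an algebra.

The operation $*$ acts on $A\boxtimes A$ as the usual product of $A^+\ot A^+$, so $\Delta$ is multiplicative. Expanding $\varphi(\Delta v_1,\dots,\Delta v_n)$ gives
\[
\Delta\bigl(\varphi(v_1,\dots,v_n)\bigr)=\varphi(v_1,\dots,v_n)\ot1+\sum_{I\neq\emptyset}\sum\varphi^1(v_{J_1})*\dots*\varphi^r(v_{J_r})\ot\varphi^I(v_I),
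\]
and hence the formula on $\D_\nu$. By \eqref{eq:sep}, the term indexed by $I$ is given by the restriction of $\varphi$ to $I$-separated tuples, viewed as a function of $(\bs_{[n]\setminus I},\bs_I)$. So both iterates of $\Delta$ are sums over the ordered partitions of $[n]$ into three possibly empty sets. In both, a term is given by the restriction of $\varphi$ to the tuples in which the three sets occupy disjoint increasing ranges of heights. Thus $\Delta$ is coassociative. The projection onto $\K$ is a counit, and a connected graded bialgebra is a Hopf algebra.
\end{proof}

We have $c(s,t)=0$ on $\{2\}$-separated pairs and $c(s,t)=m$ on $\{1\}$-separated pairs. So the products $*_i$ act on $A\boxtimes A$ by the rules of \cite[Section 6]{LPR1}, and $\D_\nu$ is a $\Dy^m$ bialgebra in the sense of that paper. For $\nu=NE^m$, the coproduct is theirs, since both are morphisms with the same value on the generator.

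\section{Rational slopes}

Let $p,q\geq1$ be coprime, and let $\nu$ be the lowest path from $(0,0)$ to $(p,q)$ weakly above the diagonal. Its $k^{\rm th}$ letter $N$ is preceded by $\lfloor(k-1)p/q\rfloor$ letters $E$. The set $T_n$ consists of all paths from $(0,0)$ to $(pn,qn)$ weakly above the diagonal. Here $a=\lceil p/q\rceil$ and $b=\lceil q/p\rceil$. One of them is $1$, so $m=\lceil\max(p/q,q/p)\rceil$.

\begin{corollary}
The intervals $P*Q$ can be partitioned into $k+1$ non-empty intervals, so that the resulting products make $\D_\nu$ a free $\Dy^k$ algebra, if, and only if, $k\leq\lceil\max(p/q,q/p)\rceil$.
\end{corollary}

\begin{proof}
For $k\leq m$, use Theorem \ref{thm:free} and (B). A sum of consecutive products $*_i$ is still given by an interval, by \eqref{eq:cond}. Conversely, the least element $P$ of $T_1$ has $a$ open $E$'s, and the greatest element $Q$ has $b$ open $N$'s. So $P*Q$ has only $\binom{a+b}{a}=m+1$ terms.
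\end{proof}

\begin{definition}
An operad structure on the spaces $\K[T_n]$ is {\it of Tamari type} if there is a map $\kappa:\bigcup_n T_n\to T_1$ with the following property. Each composition $P(Q_1,\dots,Q_n)$ is a linear combination of paths with restrictions $Q_1,\dots,Q_n$, and it vanishes unless $P$ has restrictions $\kappa(Q_1),\dots,\kappa(Q_n)$.
\end{definition}

The coefficients are arbitrary. The operad $\Dy^\nu$ is an example.

\begin{theorem}\label{thm:nogo}
\begin{enumerate}
\item The operad $\Dy^\nu$ is generated in arities at most two if, and only if, $p=1$ or $q=1$.
\item For all but finitely many coprime pairs $p,q\geq2$, no operad of Tamari type is generated in arities at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
In an operad generated in arities at most two, the component of arity three is spanned by the compositions $\varphi\circ_1\psi$ and $\varphi\circ_2\psi$ of binary operations.

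(1) If $p=1$ or $q=1$, use Corollary \ref{cor:iso}. Let $p>q\geq2$. Then $\nu$ has several peaks, an empty head and a non-empty tail. Let $[\alpha,\beta,\gamma]$ be the height function equal to $\alpha$ before the second $N$, to $\gamma$ on the tail, and to $\beta$ elsewhere. For $x\in\{0,2\}$ and $y\in\{3,5\}$, put
\[
r=[9,9,x],\qquad s=[1,4,0],\qquad t=[y,6,0].
\]
The four paths $\pi(r,s,t)$ are distinct. Indeed, the tail of the first block is sent to the next junction exactly when $x=0$, and the $E$ in the last peak of the second block is sent to the next junction exactly when $y=5$.

We have $rs=[9,9,0]$, so $\pi(r,s)$ and $\pi(rs,t)$ do not depend on $y$. The first letter of $st$ has height at least $4$, so $\pi(s,t)$ and $\pi(r,st)$ do not depend on $x$. Hence the alternating sum of the coefficients of the four paths vanishes on every composition of two binary operations, and these compositions do not span $\K[T_3]$. For $q>p\geq2$, the mirror image of this configuration gives the same conclusion.

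(2) Let $X\in T_1$ have all its $p$ letters $E$ open, and let $W\in T_1$ have all its $q$ letters $N$ open. Choose a peak of $\nu$. Let $Y\in T_1$ send each $E$ before this peak to the next $N$, and all other $E$'s to $\infty$. Let $k$ and $h$ be its numbers of open $N$'s and open $E$'s.

For a term $Q$ of $X*Y$, let $u(Q)$ count the $E$'s of $X$ which are not open in $Q$. For a term $Q'$ of $Y*W$, let $v(Q')$ count the $N$'s of $W$ which are not open in $Q'$. By Remark \ref{rem:two}, a value $u\leq p$ occurs $\binom{u+k-1}{u}$ times, and a value $v\leq q$ occurs $\binom{v+h-1}{v}$ times. A path with restrictions $Q$ to its first two blocks and $Q'$ to its last two blocks is given by a weakly decreasing map from the remaining $p-u$ letters $E$ of $X$ to the remaining $q-v$ letters $N$ of $W$ and $\infty$. There are $\binom{p+q-u-v}{p-u}$ of them.

Suppose that an operad of Tamari type is generated in arities at most two. Choose sets $\mathcal A$ of paths $Q$ and $\mathcal B$ of paths $Q'$. Project $\K[T_3]$ onto the span of the paths with restrictions in $\mathcal A$ and $\mathcal B$. Among the compositions of paths which span $\K[T_3]$, only the $P(Q,W)$ with $Q\in\mathcal A$ and the $P(X,Q')$ with $Q'\in\mathcal B$ can survive. For each $Q$ or $Q'$ the two restrictions of $P$ are prescribed, which leaves at most $\binom{p+q}{p}$ choices of $P$. Comparing dimensions gives
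\begin{equation}\label{eq:hall}
\sum_{Q\in\mathcal A,\ Q'\in\mathcal B}\omega\bigl(u(Q),v(Q')\bigr)\leq|\mathcal A|+|\mathcal B|,
\qquad\text{where }\ \omega(u,v)=\frac{\binom{p+q-u-v}{p-u}}{\binom{p+q}{p}} .
\end{equation}

Reflecting $\nu$ exchanges $(p,k,u)$ with $(q,h,v)$ and preserves these inequalities, so we may assume $p>q\geq2$. Then $k$ can take any value in $[q]$, and $h=p-\lfloor(k-1)p/q\rfloor$. Put $\delta=q/(p+q)$. The number $\omega(u,0)$ is the probability that a random word with $p$ letters $E$ and $q$ letters $N$ starts with $E^u$. Therefore
\[
\omega(u,0)\geq1-u\delta,\qquad \omega(u,1)=\frac{q}{p+q-u}\,\omega(u,0)\geq\delta\,\omega(u,0).
\]

Suppose that $\delta\leq1/130$. Take $k=2$, so that $h\geq\lceil p/q\rceil$. Let $\mathcal A$ consist of all $Q$ with $u(Q)\leq U:=\lfloor1/(4\delta)\rfloor$. Let $\mathcal B$ consist of the path with $v=0$ and of $\lceil p/q\rceil$ paths with $v=1$. Then
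\[
|\mathcal A|=\binom{U+2}{2}>\frac1{32\delta^2},\qquad|\mathcal B|\leq1+\frac1\delta .
\]
Each $Q\in\mathcal A$ contributes at least $\frac34(2-\delta)\geq\frac54$ to the left side of \eqref{eq:hall}. So $|\mathcal A|\leq4|\mathcal B|$, which is false for $1/\delta\geq130$.

Hence $\delta>1/130$, that is, $p<129q$. Now take $k=\lfloor q/2\rfloor+1$, so that $k,h>q/2$. Let $\mathcal A$ consist of the $k$ paths with $u=1$, and $\mathcal B$ of the $h$ paths with $v=1$. Since $\omega(1,1)\geq\delta(1-\delta)>1/260$, inequality \eqref{eq:hall} gives $1/260<1/k+1/h<4/q$. Thus $q<1040$, and only finitely many pairs remain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} F. Bergeron, L.-F. Pr\'eville-Ratelle, {\it Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. 3 (2012), 317--341.

\bibitem{BCP} N. Bergeron, C. Ceballos, V. Pilaud, {\it Hopf dreams}, S\'em. Lothar. Combin. 82B (2019), Art. 19.

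\bibitem{BFP} M. Bousquet-M\'elou, \'E. Fusy, L.-F. Pr\'eville-Ratelle, {\it The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. 18(2) (2011), Paper 31.

\bibitem{CPS} C. Ceballos, A. Padrol, C. Sarmiento, {\it The $\nu$-Tamari lattice via $\nu$-trees, $\nu$-bracket vectors, and subword complexes}, Electron. J. Combin. 27(1) (2020), P1.14.

\bibitem{Cha} F. Chapoton, {\it The anticyclic operad of moulds}, Int. Math. Res. Not. (2007), no. 20.

\bibitem{Cha2} F. Chapoton, {\it Some dendriform functors}, arXiv:0909.2751.

\bibitem{HNT} F. Hivert, J.-C. Novelli, J.-Y. Thibon, {\it The algebra of binary search trees}, Theoret. Comput. Sci. 339 (2005), 129--165.

\bibitem{LiR} M. Livernet (joint work with M. Ronco), {\it Algebraic structures on prime $m$-Dyck paths}, talk at the Journ\'ees annuelles du GT CombAlg, July 2025.

\bibitem{Lod} J.-L. Loday, {\it Dialgebras}, in Dialgebras and related operads, Lecture Notes in Math. 1763, Springer, 2001, 7--66.

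\bibitem{Lod2} J.-L. Loday, {\it Scindement d'associativit\'e et alg\`ebres de Hopf}, S\'emin. Congr. 9, Soc. Math. France, 2004, 155--172.

\bibitem{LR1} J.-L. Loday, M. Ronco, {\it Hopf algebra of the planar binary trees}, Adv. Math. 139 (1998), 293--309.

\bibitem{LR2} J.-L. Loday, M. Ronco, {\it Order structure on the algebra of permutations and of planar binary trees}, J. Algebraic Combin. 15 (2002), 253--270.

\bibitem{LPR1} D. L\'opez N., L.-F. Pr\'eville-Ratelle, M. Ronco, {\it Algebraic structures defined on $m$-Dyck paths}, arXiv:1508.01252.

\bibitem{LPR2} D. L\'opez N., L.-F. Pr\'eville-Ratelle, M. Ronco, {\it A simplicial complex splitting associativity}, J. Pure Appl. Algebra 224 (2020); arXiv:1906.02834.

\bibitem{Nov} J.-C. Novelli, {\it $m$-dendriform algebras}, arXiv:1406.1616.

\bibitem{NT} J.-C. Novelli, J.-Y. Thibon, {\it Hopf algebras of $m$-permutations, $(m+1)$-ary trees, and $m$-parking functions}, arXiv:1403.5962.

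\bibitem{PRV} L.-F. Pr\'eville-Ratelle, X. Viennot, {\it An extension of Tamari lattices}, arXiv:1406.3787.

\end{thebibliography}

\end{document}
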